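\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\newcommand{\Rl}[1]{R_{#1\text{-loc}}}
\newcommand{\Rm}[1]{R_{#1\text{-mean}}}
\newcommand{\eps}{\varepsilon}
\newcounter{claim}
\newcommand{\claim}[1]{\medskip\noindent\refstepcounter{claim}\label{#1}(\arabic{claim})\ }

\begin{document}

\title{Local Ramsey numbers of paths and even cycles,\\ and a question of Caro and Tuza}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An edge-coloring of a complete graph is $k$-local if at most $k$ colors appear at each vertex, and $k$-mean if the number of colors at a vertex is at most $k$ on average. The local Ramsey number $\Rl{k}(H)$ and the mean Ramsey number $\Rm{k}(H)$ are the least orders at which such colorings must contain a monochromatic copy of $H$. Gy\'arf\'as, Lehel, Schelp and Tuza found the $2$-local Ramsey numbers of paths in 1987. We prove that
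\[\Rl{k}(C_{2n})=\Rl{k}(P_{2n})=\Rl{k}(P_{2n+1})=(2k-1)(n-1)+1\]
for every $k\ge3$ and all sufficiently large $n$. Caro and Tuza asked in 1993 whether local and mean Ramsey numbers always coincide. Our result gives a negative answer for every $k\ge3$. The two numbers differ for all long paths and long even cycles, and for suitable linear forests their difference is linear in the order of the forest.
\end{abstract}

\section{Introduction}

All graphs below are finite and simple, and a coloring always means a coloring of edges. The path, the cycle and the complete graph with $m$ vertices are denoted by $P_m$, $C_m$ and $K_m$. A \emph{linear forest} is a disjoint union of paths, each with at least one edge. As usual, $R_k(H)$ is the least $N$ for which $K_N$ cannot be colored with $k$ colors without a monochromatic copy of $H$.

A coloring, with any number of colors, is \emph{$k$-local} if at most $k$ colors appear at each vertex. The \emph{local Ramsey number} $\Rl{k}(H)$ is the least $N$ such that every $k$-local coloring of $K_N$ contains a monochromatic copy of $H$. These numbers were introduced by Gy\'arf\'as, Lehel, Schelp and Tuza~\cite{GLST}, and Truszczy\'nski and Tuza~\cite{TT} showed that for connected $H$ they exceed $R_k(H)$ by at most a factor depending on $k$. For paths, the case $k=2$ was settled at the outset.

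\begin{thm}[\cite{GLST}]\label{two}
For $n\ge2$, we have $\Rl{2}(P_{2n})=3n-1$ and $\Rl{2}(P_{2n+1})=3n+1$.
\end{thm}

To our knowledge, the local Ramsey numbers of long paths and long even cycles have not been determined, even asymptotically, for any $k\ge3$. Applying the Erd\H{o}s--Gallai theorem~\cite{EG} to each color gives $\Rl{k}(P_{2n})\le 2k(n-1)+2$. If a projective plane of order $k-1$ exists, then blowing up its points gives the lower bound $(2k-2+2/k-o(1))n$. For ordinary colorings, Sun, Yang, Xu and Li~\cite{SYXL} proved that $R_k(C_{2n})\ge(2k-2-o(1))n$, and Knierim and Su proved the following upper bound.

\begin{thm}[\cite{KS}]\label{KSthm}
For fixed $k\ge4$, we have $R_k(C_{2n})\le(2k-1+o(1))n$.
\end{thm}

Caro~\cite{Caro} relaxed the local condition further. A coloring is \emph{$k$-mean} if the number of colors at a vertex, averaged over all vertices, is at most $k$. The \emph{mean Ramsey number} $\Rm{k}(H)$ is defined accordingly, so that
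\[R_k(H)\le\Rl{k}(H)\le\Rm{k}(H).\]
The first inequality can be strict. Caro and Tuza raised the corresponding question for the second.

\begin{ques}[\cite{CT}]\label{CTq}
Is $\Rl{k}(H)=\Rm{k}(H)$ for every graph $H$ and every positive integer $k$?
\end{ques}

Schelp~\cite{Schelp} proved equality for all complete graphs. Bollob\'as, Kostochka and Schelp~\cite{BKS} proved it for many trees, for suitable values of $k$ that are large compared with the tree. We are not aware of an earlier example in which equality fails.

\medskip

In this paper we determine the local Ramsey numbers of long paths and long even cycles for every $k\ge3$, and use them to answer Question~\ref{CTq}. The last step of our proof parallels the work of Zhang, Song and Chen on Gallai colorings, that is, colorings without rainbow triangles.

\begin{thm}[\cite{ZSC}]\label{ZSCthm}
Let $n\ge3$, and suppose that in a Gallai coloring of $K_N$ exactly $q$ colors have a component with at least $n$ vertices. If $N\ge(n-1)q+n+1$, then there is a monochromatic $C_{2n}$.
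\end{thm}

The idea behind Theorem~\ref{ZSCthm} is to count only the colors with a large component. Each such color $j$ is given a set $X_j$ of vertices joined in color $j$ to a large common set, and the absence of $C_{2n}$ forces $|X_j|\le n-1$. One then has to control the vertices lying in no $X_j$. In~\cite{ZSC} this is done with Gallai's partition theorem, which is not available for local colorings. We show that in a $k$-local coloring near the threshold exactly $2k-1$ colors have a large dense part, and that the corresponding sets $X_j$ leave no vertex uncovered.

We begin with the lower bounds. The first coloring below is a variant of the cyclic arrangement in~\cite{SYXL}. The second is of the type introduced by Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{EFRS}, which is also the extremal type in~\cite{ZSC}.

\begin{lem}\label{lower}
Let $k\ge3$, and let $H$ be a graph with $h$ vertices, no isolated vertex and matching number $n\ge2$.
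\begin{enumerate}[\rm(i)]
\item $\Rl{k}(H)\ge(2k-1)(n-1)+1$.
\item If $(k-2)(h-1)\le(2k-3)(n-1)$, then $\Rm{k}(H)\ge(2k-3)(n-1)+h$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), take disjoint sets $X_j$ of size $n-1$, indexed by $j\in\mathbb Z_{2k-1}$. Give color $j$ to the edges inside $X_j$ and to the edges between $X_j$ and $X_{j+1}\cup\dots\cup X_{j+k-1}$. Only the colors $j,j-1,\dots,j-k+1$ appear at a vertex of $X_j$. Every edge of color $j$ meets $X_j$, so no color contains a matching with $n$ edges.

For (ii), take disjoint sets $X_1,\dots,X_{2k-3}$ of size $n-1$ and a further set $Y$ of size $h-1$. Give color $j$ to each edge that meets $X_j$ but none of $X_1,\dots,X_{j-1}$, and give color $2k-2$ to the edges inside $Y$. The first $2k-3$ colors contain no matching with $n$ edges, and the last spans only $h-1$ vertices. Thus there is no monochromatic $H$. There are $j$ colors at each vertex of $X_j$ and $2k-2$ at each vertex of $Y$. The coloring is $k$-mean because
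\[(n-1)\sum_{j=1}^{2k-3}(j-k)+(h-1)(k-2)=(k-2)(h-1)-(2k-3)(n-1)\le0 .\]
Deleting a vertex at which the most colors appear keeps a coloring $k$-mean, so suitable colorings exist for all smaller orders as well.
\end{proof}

Our main result is that the bound in Lemma~\ref{lower}(i) is exact for long even cycles and for large, nearly balanced linear forests.

\begin{thm}\label{main}
For every $k\ge3$ there are $\eps>0$ and $n_0$ such that the following holds for all $n\ge n_0$. If $H$ is $C_{2n}$, or a linear forest with matching number $n$ and at most $(2+\eps)n$ vertices, then
\[\Rl{k}(H)=(2k-1)(n-1)+1 .\]
\end{thm}

Both $P_{2n}$ and $P_{2n+1}$ have matching number $n$, so we obtain the following.

\begin{thm}\label{exact}
For every $k\ge3$ and all sufficiently large $n$,
\[\Rl{k}(C_{2n})=\Rl{k}(P_{2n})=\Rl{k}(P_{2n+1})=(2k-1)(n-1)+1 .\]
\end{thm}

Thus the bound of Theorem~\ref{KSthm} extends to local colorings, where it is best possible. Theorem~\ref{two} shows that the formula fails for $k=2$. Some lower bound on $n$ in terms of $k$ is also needed: a decomposition of $K_N$ into copies of $K_{2n-1}$, each with its own color, is a $k$-local coloring with $N=2k(n-1)+1$. Our proof gives no explicit value of $n_0$.

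We may assume that $\eps\le1/k$ in Theorem~\ref{main}. For large $n$, every graph $H$ in that theorem then satisfies the hypothesis of Lemma~\ref{lower}(ii), and so
\[\Rm{k}(H)-\Rl{k}(H)\ge|H|-2n+1 .\]
We apply this to paths, to even cycles, and to the disjoint union of $P_{2(n-r)}$ and $r=\lfloor\eps n\rfloor$ copies of $P_3$. The result is a negative answer to Question~\ref{CTq} for every $k\ge3$.

\begin{thm}\label{mean}
Let $k\ge3$. Then $\Rm{k}(H)>\Rl{k}(H)$ whenever $H$ is a sufficiently long path or even cycle. Moreover, there is $c_k>0$ such that $\Rm{k}(H)\ge(1+c_k)\Rl{k}(H)$ for infinitely many linear forests $H$.
\end{thm}

We do not determine the mean Ramsey numbers themselves. Section~\ref{overview} outlines the proof of Theorem~\ref{main}, Section~\ref{prelim} supplies the tools, and Section~\ref{proofsec} contains the proof.

\medskip

We need a few more definitions. We write $[t]=\{1,\dots,t\}$, and $|G|$ for the number of vertices of $G$. A \emph{block} in a set $V$ is a triple $B=(S,Q,I)$ of pairwise disjoint subsets of $V$, and we also write $B$ for $S\cup Q\cup I$. The block \emph{covers} an ordered pair $(x,y)$ of its elements if $x\in S$, or $y\in S$, or $x,y\in Q$. Here $x=y$ is allowed. An edge $xy$ is covered if $(x,y)$ is. The two basic examples are a clique, where $S=I=\emptyset$, and a set $S$ meeting every edge, where $Q=\emptyset$.

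\section{An overview of the proof of Theorem~\ref{main}}\label{overview}

Suppose that a $k$-local coloring of $K_N$, with $N=(2k-1)(n-1)+1$, has no monochromatic $H$. By \L uczak's connected matching method, almost all edges can be covered by monochromatic blocks satisfying $2|S|+|Q|\le(2+o(1))n$. Since the coloring is $k$-local, each vertex lies in at most $k$ blocks. The number of blocks need not be bounded, so we let $n\to\infty$ and pass to a limit. This produces a countable weighted set of total weight $2k-1$ in which every pair is covered.

The main step, Lemma~\ref{rigid}, describes this limit. A double count, which refines the one used by Knierim and Su~\cite{KS}, turns out to hold with equality. It follows that cliques and blocks with $S\ne\emptyset$ cannot occur together. A theorem of F\"uredi rules out a cover by cliques alone. Hence there are exactly $2k-1$ blocks, each with $S$ of weight $1$, $Q$ empty and $I$ of weight $k-1$.

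Back in the finite coloring, these blocks $(S_j,Q_j,I_j)$ have distinct colors $j\in[2k-1]$, and almost every vertex has already used up its $k$ colors on them. Let $X_j$ be the set of vertices with at least $n/2$ neighbors in $I_j$ in color $j$. We show that every vertex, without exception, lies in some $X_j$, and that $|X_j|\le n-1$ for each $j$. This gives $N\le(2k-1)(n-1)$, a contradiction.

\section{Preliminaries}\label{prelim}

We first state four known results and then prove two lemmas about blocks. For disjoint vertex sets $A,B$, let $d(A,B)=e(A,B)/(|A||B|)$. The pair $(A,B)$ is \emph{$\xi$-regular} if $|d(A',B')-d(A,B)|\le\xi$ for all $A'\subseteq A$ and $B'\subseteq B$ with $|A'|\ge\xi|A|$ and $|B'|\ge\xi|B|$.

\begin{thm}[\cite{Sz}]\label{reg}
For all $\xi>0$ and $t_0$ there is $T$ such that every graph $G$ with at least $T$ vertices has a vertex partition $V_0,V_1,\dots,V_t$ with $t_0\le t\le T$, $|V_0|\le\xi|G|$ and $|V_1|=\dots=|V_t|$, in which all but at most $\xi t^2$ of the pairs $(V_i,V_j)$ with $1\le i<j\le t$ are $\xi$-regular.
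\end{thm}

The next lemma is the standard embedding step of the connected matching method.

\begin{lem}[\cite{Luczak,FL}]\label{cm}
For all $d,\eta\in(0,1)$ there is $\xi\in(0,d)$ such that for every $T$ there is $\ell_0$ with the following property. Let $V_1,\dots,V_t$, with $t\le T$, be disjoint vertex sets of a common size $\ell\ge\ell_0$ in a graph $G$. Let $\mathcal R$ be the graph on $[t]$ in which $ij$ is an edge when $(V_i,V_j)$ is $\xi$-regular with density at least $d$. If a component of $\mathcal R$ has a matching with $\nu$ edges, then $G$ has cycles of all even lengths between $4$ and $2(1-\eta)\nu\ell$.
\end{lem}

\begin{thm}[Tutte--Berge formula~\cite{Berge}]\label{TB}
Every graph $G$ with matching number $\nu$ has a vertex set $S$ such that $\nu=|S|+\sum_D\lfloor|D|/2\rfloor$, where $D$ ranges over the components of $G-S$.
\end{thm}

The following theorem of F\"uredi was applied to local colorings by Gy\'arf\'as and S\'ark\"ozy~\cite{GS}.

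\begin{thm}[\cite{Furedi}]\label{Fur}
Let $\mathcal F$ be a finite family of pairwise intersecting $k$-element sets with non-negative weights. If each element lies in sets of total weight at most $1$, then the total weight of $\mathcal F$ is at most $k-1+1/k$.
\end{thm}

Our first lemma is a routine consequence of the first three results. The partition into $S$, $Q$ and $I$ is essentially the one in~\cite{KS}.

\begin{lem}\label{blocks}
For all $\delta\in(0,1)$ and $K\ge2$ there is $m_0$ such that the following holds for $m\ge m_0$. If $G$ contains no $C_{2m}$ and $|G|\le Km$, then there are pairwise disjoint blocks in $V(G)$ that together cover all but at most $\delta m^2$ edges of $G$, and each of which satisfies
\[2|S|+|Q|\le(2+\delta)m\qquad\text{and}\qquad|I|\ge|S|.\]
\end{lem}

\begin{proof}
If $|G|\le2m$, take the single block $(\emptyset,V(G),\emptyset)$. Otherwise put $d=\delta/(5K^2)$ and $\eta=\delta/4$, and take $\xi$ from Lemma~\ref{cm}. Apply Theorem~\ref{reg} with $\xi$ and $t_0=\lceil1/d\rceil$. Let $\ell=|V_1|$, which is large when $m$ is, and define $\mathcal R$ as in Lemma~\ref{cm}. At most $4d|G|^2$ edges of $G$ meet $V_0$, lie inside a part, or lie in a pair that is irregular or has density less than $d$.

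Consider a component of $\mathcal R$, and let $\nu$ be its matching number. By Lemma~\ref{cm}, $2(1-\eta)\nu\ell<2m$, so $2\nu\ell\le(2+\delta)m$. Take the set $S'$ given by Theorem~\ref{TB} for this component. Form $I'$ by choosing one vertex from each component $D$ left after deleting $S'$, and let $Q'$ consist of the other vertices of these components. Then
\[2|S'|+|Q'|=2|S'|+\sum_D(|D|-1)\le2\nu .\]
The set $I'$ is independent, and each vertex of $Q'$ has at most one neighbor in $I'$. So the block $(S',Q',I')$ covers all but at most $|Q'|$ edges of the component.

Replace each $i\in[t]$ by $V_i$. This gives disjoint blocks in $V(G)$ with $2|S|+|Q|\le(2+\delta)m$. At most $t$ edges of $\mathcal R$ were left uncovered, and they account for at most $t\ell^2\le d|G|^2$ edges of $G$. In total, at most $5d|G|^2\le\delta m^2$ edges are uncovered.

Finally, if a block has $|I|<|S|$, replace it by $(\emptyset,S\cup Q\cup I,\emptyset)$. This does not increase $2|S|+|Q|$, and every covered edge remains covered.
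\end{proof}

The second lemma is the heart of the proof. For a weight function $\mu$ we write $\mu(A)=\sum_{x\in A}\mu(x)$.

\begin{lem}\label{rigid}
Let $k\ge3$, and let $\mu$ assign positive weights to a countable set $\Omega$, with $\mu(\Omega)=2k-1$. Consider a countable indexed family of non-empty blocks in $\Omega$ such that
\begin{enumerate}[\rm(a)]
\item every block satisfies $2\mu(S)+\mu(Q)\le2$ and $\mu(I)\ge\mu(S)$;
\item every element lies in at most $k$ blocks;
\item every pair in $\Omega\times\Omega$, including every pair $(x,x)$, is covered by some block.
\end{enumerate}
Then there are exactly $2k-1$ blocks, and each has $\mu(S)=1$, $Q=\emptyset$ and $\mu(I)=k-1$. Moreover, every element lies in exactly $k$ blocks, and every pair is covered by exactly one block.
\end{lem}

\begin{proof}
Let $c(x,y)$ be the number of blocks covering $(x,y)$, and put $D(x)=\sum_y c(x,y)\mu(y)$. By (c) and the positivity of the weights,
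\begin{equation}\label{deg}
D(x)\ge2k-1,\quad\text{with equality only if $c(x,y)=1$ for all $y\in\Omega$.}\tag{A}
\end{equation}
For a block $(S,Q,I)$, write $s,q,i$ for the weights of its three parts. Its contribution to $D(x)$ is
\[s+q+i\ \text{ if }x\in S,\qquad s+q\le2\ \text{ if }x\in Q,\qquad s\le1\ \text{ if }x\in I .\]
Let $Z$ be the union of the $S$-parts of all blocks, and let $Y=\Omega\setminus Z$.

We first show that every $y\in Y$ lies in the $Q$-parts of $k$ blocks. If not, then (b) gives $D(y)\le2(k-1)+1$, with equality only if $y$ lies in exactly $k-1$ of the $Q$-parts. By \eqref{deg}, equality holds and $c(y,y)=1$. But $c(y,y)=k-1\ge2$, a contradiction. In particular, by (b), every $I$-part is contained in $Z$.

Next we sum $D$ over $Z$. For each block, (a) gives $q\le2-2s$, and hence
\begin{equation}\label{charge}
s(s+q+i)+is\ \le\ s(2-s)+2is\ =\ s+2i-(1-s)(2i-s)\ \le\ s+2i.\tag{B}
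\end{equation}
The last inequality uses $s\le1$ and $i\ge s$. For $x\in Z$, let $b(x)\le k$ be the number of blocks containing $x$, and let $a(x)\ge1$ be the number of $S$-parts containing $x$. Summing over the blocks, we obtain
\begin{align*}
\sum_{x\in Z}\mu(x)D(x)&=\sum_{(S,Q,I)}\Big(s(s+q+i)+is+(s+q)\,\mu(Q\cap Z)\Big)\\
&\le\sum_{(S,Q,I)}\Big(s+2i+2\mu(Q\cap Z)\Big)\\
&=\sum_{x\in Z}\mu(x)\big(2b(x)-a(x)\big)\ \le\ (2k-1)\,\mu(Z).
\end{align*}
By \eqref{deg}, equality holds throughout. This has two consequences.

First, every $x\in Z$ has $b(x)=k$ and $a(x)=1$, and satisfies $c(x,y)=1$ for all $y$. Since $c(x,x)=1$ and $x$ lies in an $S$-part, it lies in no $Q$-part.

Second, equality holds in \eqref{charge} for every block, so $(1-s)(2i-s)=0$. If $s=1$, then $Q=\emptyset$ by (a), and the block lies inside $Z$. If $2i=s$, then $S=I=\emptyset$ because $i\ge s$, and the block lies inside $Y$.

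Thus no block meets both $Y$ and $Z$. By (c), one of these two sets is empty.

Suppose that $Z=\emptyset$. Then every block equals its $Q$-part and has weight at most $2$. Associate with each $y\in\Omega$ the set of the $k$ blocks containing it, and give this set weight $\mu(y)/2$, adding the weights of sets that coincide. These $k$-element sets are pairwise intersecting by (c). Applying Theorem~\ref{Fur} to each finite subfamily yields $(2k-1)/2\le k-1+1/k$. This is false for $k\ge3$.

Hence $Z=\Omega$, and every block has $s=1$ and $Q=\emptyset$. Since $a(x)=1$ for all $x$, the $S$-parts partition $\Omega$, so there are $2k-1$ blocks. Finally, let $x$ lie in the $S$-part of a block $(S,\emptyset,I)$. It also lies in the $I$-parts of $k-1$ other blocks. Therefore $2k-1=D(x)=1+\mu(I)+(k-1)$, and $\mu(I)=k-1$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proofsec}

The lower bound is Lemma~\ref{lower}(i). Fix $k\ge3$, and suppose that no choice of $\eps$ and $n_0$ gives the upper bound. Then there is a sequence of counterexamples in which $n\to\infty$ and $|H|=(2+o(1))n$. Each consists of a graph $H$ as in the statement and a $k$-local coloring of $K_N$ with no monochromatic $H$, where
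\[N=(2k-1)(n-1)+1 .\]
All asymptotic notation refers to this sequence, and we pass to subsequences when needed.

Let $m=\lceil|H|/2\rceil$, so that $n\le m=(1+o(1))n$. Since $H$ is a subgraph of $C_{2m}$, there is no monochromatic $C_{2m}$. For a color $c$, let $G_c$ be the graph formed by the edges of color $c$ and their ends. The coloring is $k$-local, so $\sum_c|G_c|\le kN\le2k^2n$. The argument proceeds through five claims.

\claim{cover}
There is a family of blocks, each assigned a color, with the following properties.
\begin{enumerate}[\rm(i)]
\item Every block satisfies $2|S|+|Q|\le(2+o(1))n$, uniformly, and $|I|\ge|S|$.
\item The blocks of color $c$ are disjoint subsets of $V(G_c)$. In particular, each vertex lies in at most $k$ blocks.
\item All but $o(n^2)$ edges are covered by a block of their own color.
\end{enumerate}

\begin{proof}
Fix $\gamma\in(0,1)$. The colors with $|G_c|<\gamma n$ have at most $\frac12\gamma n\sum_c|G_c|\le\gamma k^2n^2$ edges in total. There are at most $2k^2/\gamma$ other colors. For large $n$, apply Lemma~\ref{blocks} to each of their graphs $G_c$, with $\delta=\gamma^2$ and $K=2k$. At most $2\gamma k^2m^2$ of their edges are left uncovered. Letting $\gamma$ tend to $0$ sufficiently slowly proves the claim.
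\end{proof}

List the blocks as $B_j=(S_j,Q_j,I_j)$, $j=1,2,\dots$, in non-increasing order of size, and extend the list by empty blocks. By (\ref{cover})(ii), $|B_j|\le2k^2n/j$. So for every $J\ge1$, the number of ordered pairs covered by the blocks $B_j$ with $j>J$ is at most
\begin{equation}\label{tail}
\sum_{j>J}|B_j|^2\le\frac{4k^4n^2}{J}.\tag{C}
\end{equation}

\claim{limit}
Along a subsequence, the following hold for every $j\in[2k-1]$.
\begin{enumerate}[\rm(i)]
\item $|S_j|=(1+o(1))n$, $|Q_j|=o(n)$ and $|I_j|=(k-1+o(1))n$.
\item All but $o(n^2)$ edges between $S_j$ and $I_j$ have the color of $B_j$.
\end{enumerate}
Moreover, all but $o(n)$ vertices lie in exactly $k$ of the blocks $B_1,\dots,B_{2k-1}$.

\begin{proof}
The \emph{type} of a vertex is the sequence in $\{\mathsf S,\mathsf Q,\mathsf I,0\}^{\mathbb N}$ whose $j$th entry records which part of $B_j$ contains the vertex, with $0$ meaning none. Let $\Omega_0$ be the set of sequences with at most $k$ non-zero entries. This set is countable. It is also closed in the product topology, and hence is a compact metrizable space.

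Place mass $1/n$ at the type of each vertex. Along a subsequence, the resulting measures converge weakly to a measure $\mu$ on $\Omega_0$ of total mass $2k-1$. A set defined by finitely many coordinates is both open and closed, so its masses converge to its $\mu$-mass. The same holds for sets of pairs defined by finitely many coordinates, with $\mu\times\mu$ in place of $\mu$.

Let $\Omega$ be the set of types of positive $\mu$-mass. As $\Omega_0$ is countable, $\mu(\Omega)=2k-1$. The $j$th coordinate defines a block $B_j^*$ in $\Omega$, and the weights of its parts are the limits of $|S_j|/n$, $|Q_j|/n$ and $|I_j|/n$.

We check the hypotheses of Lemma~\ref{rigid} for the non-empty blocks $B_j^*$. Condition (a) follows from (\ref{cover})(i), and (b) holds by the definition of $\Omega_0$. By (\ref{cover})(iii) and \eqref{tail}, the pairs of types covered by none of $B_1^*,\dots,B_J^*$ have $(\mu\times\mu)$-mass at most $4k^4/J$. This is true for every $J$. Each pair in $\Omega\times\Omega$, including each pair of equal types, has positive mass and so must be covered. This is (c).

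By Lemma~\ref{rigid}, exactly $2k-1$ of the blocks $B_j^*$ are non-empty. Because the blocks were listed by size, these are $B_1^*,\dots,B_{2k-1}^*$. The lemma now gives (i) and the last assertion of the claim.

For (ii), fix $j\in[2k-1]$. The lemma says that no pair in $\Omega\times\Omega$ is covered twice. So for each fixed $j'\ne j$, only $o(n^2)$ pairs of vertices are covered by both $B_j$ and $B_{j'}$. Together with \eqref{tail}, this shows that only $o(n^2)$ pairs are covered by $B_j$ and by some other block. An edge between $S_j$ and $I_j$ whose color differs from that of $B_j$ is either such a pair or one of the $o(n^2)$ exceptions in (\ref{cover})(iii). This proves (ii).
\end{proof}

By (\ref{limit}), we have $|B_j|=(k+o(1))n>N/2$ for $j\in[2k-1]$. Any two of these blocks therefore intersect, and by (\ref{cover})(ii) they have distinct colors. Rename the colors so that $B_j$ has color $j$. Call a vertex \emph{typical} if it lies in exactly $k$ of $B_1,\dots,B_{2k-1}$. There are $(2k-1-o(1))n$ typical vertices.

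\claim{typical}
Every edge at a typical vertex $y$ has a color $j\in[2k-1]$ for which $y\in B_j$.

\begin{proof}
By (\ref{cover})(ii), the colors of the $k$ blocks containing $y$ all appear at $y$. These colors are distinct, so no other color can appear there.
\end{proof}

For $j\in[2k-1]$, let $X_j$ be the set of all vertices that are joined in color $j$ to at least $n/2$ vertices of $I_j$.

\claim{all}
Every vertex of $K_N$ lies in $X_1\cup\dots\cup X_{2k-1}$.

\begin{proof}
Suppose that $x$ lies in none of these sets. By (\ref{typical}), each edge from $x$ to a typical vertex has a color in $[2k-1]$, and those of color $j$ end in $B_j$. By (\ref{limit}), the number of such edges of color $j$ is at most
\[|S_j|+|Q_j|+n/2=(3/2+o(1))n .\]
At most $k$ colors appear at $x$. Hence $(2k-1-o(1))n\le(3k/2+o(1))n$, which is impossible for $k\ge3$ and large $n$.
\end{proof}

\claim{small}
$|X_j|\le n-1$ for every $j\in[2k-1]$.

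\begin{proof}
In this proof, adjacency in $K_N$ refers to color $j$. By (\ref{limit})(ii), there is $\beta=o(1)$ such that all but $o(n)$ vertices of $S_j$ are adjacent to all but at most $\beta n$ vertices of $I_j$. Call these vertices of $S_j$ \emph{good}. There are at least $(1-o(1))n$ good vertices, and they all belong to $X_j$.

Suppose that $|X_j|\ge n$. Choose $M\subseteq X_j$ with $|M|=n$, containing as many good vertices as possible. Let $M_0$ be the set of vertices of $M$ that are not good, and put $L=I_j\setminus M$. Then $|M_0|=o(n)$. Since $M\cap I_j\subseteq M_0$, we have $|L|\ge(2-o(1))n$, and every vertex of $M_0$ has at least $(1/2-o(1))n$ neighbors in $L$.

The graph $H$ has a bipartition $(A,A')$ with $|A|=n$ and $|A'|=(1+o(1))n$. For a linear forest, $A$ is obtained by taking a smallest side of each path. Since $H$ has maximum degree at most $2$, each vertex of $A$ shares a neighbor with at most two other vertices of $A$. So $A$ contains at least $n/3$ vertices no two of which share a neighbor. We may therefore choose a bijection $\phi:A\to M$ such that each vertex of $A'$ has at most one neighbor in $\phi^{-1}(M_0)$.

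We extend $\phi$ by placing the vertices of $A'$ in $L$ one at a time. First we place those with a neighbor in $\phi^{-1}(M_0)$. There are $o(n)$ of them. For each one, the images of its neighbors are a vertex of $M_0$ and at most one good vertex, and these have at least $(1/2-o(1))n$ common neighbors in $L$. Thus an unused common neighbor is always available.

For each remaining vertex of $A'$, the images of its neighbors are at most two good vertices. These have at least $|L|-2\beta n>|A'|$ common neighbors in $L$, so again an unused one is available. We obtain a copy of $H$ in color $j$, a contradiction.
\end{proof}

By (\ref{all}) and (\ref{small}),
\[N\le\sum_{j=1}^{2k-1}|X_j|\le(2k-1)(n-1)=N-1 .\]
This contradiction proves Theorem~\ref{main}.\qed

\end{document}
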